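\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lip}{\mathrm{Lip}_c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Hardy-Sobolev-Maz'ya and Hardy-Adams inequalities]{The Hardy-Sobolev-Maz'ya and Hardy-Adams inequalities with universal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sharp Hardy inequality for the distance to a closed set can be improved by a critical Sobolev term, with a constant {\it independent of the set}, under the sole geometric condition of Barbatis, Filippas, and Tertikas. This covers all mean convex open sets, higher codimensions, and all $1<p<\infty$. No regularity or boundedness is required. For convex domains and $p\ge2$, the independence is a theorem of Frank and Loss. We deduce the sharp Hardy-Adams inequality on convex domains in every dimension, and on mean convex sets in even dimensions. A Cwikel-Lieb-Rozenblum bound for polyharmonic operators with the critical Hardy potential is also obtained.
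\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge2$ and $p>1$, and let $\alpha$ and $k\le N$ be real numbers with
\[
h:=\alpha-1+\frac kp\neq0 .
\]
Let $K\subset\R^N$ be closed and nonempty, set $\delta=\dist(\cdot,K)$, and let $\Omega$ be an open subset of $\R^N\setminus K$. Consider the condition
\begin{equation}\label{C}
h\,\dive\big(\delta^{1-k}\nabla\delta\big)\ge0\quad\text{in }\Omega,\text{ in the sense of distributions.}
\end{equation}
Denote by $\Lip(\Omega)$ the space of real Lipschitz functions with compact support in $\Omega$, extended by $0$ to $\R^N$. For $u\in\Lip(\Omega)$, put
\[
\D(u)=\int_\Omega\delta^{\alpha p}|\nabla u|^p\,dx-|h|^p\int_\Omega\delta^{(\alpha-1)p}|u|^p\,dx .
\]
For $\alpha=0$, \eqref{C} is condition (C) of Barbatis, Filippas, and Tertikas \cite{BFT}. They showed that it implies the Hardy inequality $\D(u)\ge0$, whose constant is sharp when $K$ is a surface of codimension $k$. The main case is $K=\R^N\setminus\Omega$, $k=1$, $h<0$. Then \eqref{C} reads $\Delta\delta\le0$ in $\Omega$, and we call $\Omega$ {\it mean convex}. Convex domains have this property. For $C^2$ domains, it says that the boundary has nonnegative mean curvature \cite{LLL}.

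Let $\tau$ and $\gamma$ satisfy
\begin{equation}\label{balance}
p\le\tau<\infty,\qquad \frac1\tau\ge\frac1p-\frac1N,\qquad \frac1\tau+\frac\gamma N=\frac1p+\frac{\alpha-1}N .
\end{equation}
The Hardy-Sobolev-Maz'ya (HSM) inequality is
\begin{equation}\label{HSM}
\|\delta^\gamma u\|_{L^\tau(\Omega)}^p\le C\,\D(u)\quad\text{for all }u\in\Lip(\Omega).
\end{equation}
When $\alpha=0$, $p<N$, and $\tau=Np/(N-p)$, one has $\gamma=0$ and the norm is the critical Sobolev norm. Maz'ya \cite{Mazya} proved \eqref{HSM} for $p=2$ and affine $K$. Filippas, Maz'ya, and Tertikas \cite[Theorem 1.1]{FMT} proved it under \eqref{C} for $\alpha=0$, $2\le p<N$, and $\tau>p$, if $\Omega$ is bounded and $K$ is a compact $C^2$ manifold of codimension $k<N$. Their constant depends on $\Omega$ and $K$. For $k=1$, it degenerates when the product of the inradius and a curvature bound is large.

In \cite{FMT0}, they asked whether the constant can be taken independent of the domain. Frank and Loss \cite{FL} proved that it can for convex domains, the setting of that question. They work with the mean distance of Davies, and use convexity to compare it with $\delta$. Under condition \eqref{C} itself, and already for mean convex domains and $p=2$, the question has to our knowledge remained open. We answer it in full.

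\begin{thm}\label{thm1}
Let $k<N$ and $\tau>p$. Assume \eqref{C} and \eqref{balance}. Then
\begin{itemize}
\item[$i)$] inequality \eqref{HSM} holds with $C$ depending only on $N$, $k$, $p$, $\alpha$, and $\tau$;
\item[$ii)$] if $p>N$ and $\alpha=0$, then, with $C$ depending only on $N$, $k$, and $p$,
\begin{equation}\label{Morrey}
|u(x)-u(y)|^p\le C|x-y|^{p-N}\,\D(u)\quad\text{for all }u\in\Lip(\Omega),\ x,y\in\R^N .
\end{equation}
\end{itemize}
\end{thm}

\begin{remark}
The set $K$ may be singular and $\delta$ may be unbounded. An example is the cone $\Omega=\{|x'|>|x''|\}\subset\R^n\times\R^n$, $n\ge2$, in which $\delta=(|x'|-|x''|)/\sqrt2$ is superharmonic.
\end{remark}

For $k=N$, a logarithmic factor is needed.

\begin{thm}\label{thm2}
Let $k=N$. Assume \eqref{C} and \eqref{balance}. There is $C$, depending only on $N$, $p$, $\alpha$, and $\tau$, such that
\begin{equation}\label{HSMlog}
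\left(\int_\Omega\frac{\delta^{\gamma\tau}|u|^\tau}{\big(1+|\ln(\delta/R)|\big)^{1+\tau/p}}\,dx\right)^{p/\tau}\le C\,\D(u)
\end{equation}
for all $R>0$ and all $u\in\Lip(\Omega)$ with $\supp u\subset\{\delta<R\}$ or $\supp u\subset\{\delta>R\}$.
\end{thm}

\begin{remark}
If $k=N$ and $h<0$, for instance if $\alpha=0$ and $p>N$, then \eqref{C} holds for {\it every} closed set $K$, because $\delta^2-|x|^2$ is concave. In this case Theorem \ref{thm2} has no geometric hypothesis.
\end{remark}

\begin{remark}
The condition $\tau>p$ in Theorem \ref{thm1} and the power $1+\tau/p$ in Theorem \ref{thm2} cannot be improved; see Proposition \ref{optimal}. We do not determine the best value of $C$.
\end{remark}

Theorem \ref{thm1} also leads to a sharp exponential inequality of higher order. For $s\ge0$ and real $u\in C_c^\infty(\Omega)$, define
\[
H_s(u)=\int_{\R^N}|(-\Delta)^{s/2}u|^2\,dx-c_s\int_\Omega\frac{u^2}{\delta^{2s}}\,dx,\qquad c_s=\frac{\Gamma(s+\frac12)^2}{\pi}.
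\]
For integer $s$, $c_s$ is the sharp Hardy-Rellich constant of convex domains, found by Owen \cite{Owen}. Let $\beta_N=N(2\pi)^N/|\mathbb S^{N-1}|$, so that $\beta_2=4\pi$ and $\beta_4=32\pi^2$. This is the exponent of Adams \cite{Adams}. It cannot be increased in the next theorem, even if the Hardy term is dropped.

\begin{thm}\label{thm3}
Let $\Omega\subsetneq\R^N$ be open and $K=\R^N\setminus\Omega$. Assume that $\Omega$ is mean convex if $N$ is even, and convex if $N$ is odd. There is $C$, depending only on $N$, such that for all $u\in C_c^\infty(\Omega)$ with $H_{N/2}(u)\le1$,
\begin{equation}\label{HA}
\int_\Omega\frac{e^{\beta_Nu^2}-1-\beta_Nu^2}{\delta^N}\,dx\le C\qquad\text{and}\qquad\int_\Omega e^{\beta_Nu^2}\,dx\le C|\Omega| .
\end{equation}
\end{thm}

Let us describe the other results closest to ours. The range $1<p<2$, left open in \cite{FL}, is the subject of recent work of Banerjee, Kijaczko, and Sahu \cite{BKS}. We claim no priority for this range when $\Omega$ is convex or $K$ is affine. Gkikas \cite{Gk} treated some unbounded domains with $p=2$. Inequalities of type \eqref{Morrey} with $k=1$ go back to Filippas and Psaradakis \cite{FP}. For $\alpha=0$ and bounded $\delta$, Theorem \ref{thm2} is known when $\tau=p$ \cite{BFT}, and it has been studied for $K$ a point in \cite{FT,GP}.

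For $N=2$, the exponential inequality on bounded convex domains was conjectured by Wang and Ye \cite{WY}. Lu and Yang \cite{LY16} proved it using the Riemann mapping theorem. In higher dimensions, Hardy-Adams inequalities on the ball, with a slightly larger potential, were obtained by Fourier analysis on hyperbolic space \cite{LY17,LLY18,LLY20}. See also \cite{LY19,Yang} for polyharmonic operators. We know of no earlier version of Theorem \ref{thm3} for mean convex sets with $N\ge4$, or for general convex domains in odd dimensions.

Our method comes from the work of Mallick and Nguyen \cite{MN} on the Caffarelli-Kohn-Nirenberg inequalities for radial functions, which builds on Nguyen and Squassina \cite{NS}. They apply an unweighted inequality on each dyadic annulus and add up the results by superadditivity. The remaining terms of order zero are handled by a one dimensional argument in the radial variable. That argument gains a geometric factor if a certain exponent is nonzero, and costs a logarithm if it vanishes.

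Here Whitney cubes replace the annuli, $\delta$ is the radial variable, and the exponent is $(N-k)(\tau-p)/p$. We run the one dimensional argument in weak form, integrating by parts against $\delta^{1-k}\nabla\delta$ as in \cite{BFT,FMT}. This produces a curvature term, which is where the dependence on the domain arose in \cite{FMT}. The new point is that, after the summation over cubes, the radial estimate is needed only where the scale invariant function $\delta^{\alpha-1+N/p}|u|$ is bounded. There the curvature term is controlled by $\D(u)$.

Section \ref{sect-improve} contains the radial estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sect-HSM}, and Theorem \ref{thm3} in Section \ref{sect-HA}. In Section \ref{sect-CLR} we count the bound states of polyharmonic operators.

\section{Improvements of the Hardy inequalities}\label{sect-improve}

In this section and the next, \eqref{C} is in force and $C$ denotes positive constants depending only on $N$, $k$, $p$, $\alpha$, and $\tau$. We write $a\sim b$ if $a\le Cb$ and $b\le Ca$. Recall that $|\nabla\delta|=1$ a.e. in $\R^N\setminus K$. In particular, the positive level sets of $\delta$ have measure zero. Set
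\[
\theta=\frac{N-k}p,\qquad dm=\delta^{-N}dx\ \text{ on }\R^N\setminus K,
\]
and, for $u\in\Lip(\Omega)$,
\[
v=\delta^h|u|,\qquad w=\delta^\theta v=\delta^{\alpha-1+N/p}|u| .
\]
Under \eqref{balance}, we have $\delta^{\gamma\tau}|u|^\tau dx=w^\tau dm$.

The first estimate controls the region where $w$ is bounded. It requires no upper bound on $\tau$.

\begin{pro}\label{pro1}
Let $k<N$, $\tau>p$, and $\Lambda>0$. For $u\in\Lip(\Omega)$,
\[
\int_{\{w<\Lambda\}}w^\tau dm\le C\Lambda^{\tau-p}\D(u)+C\left(\Lambda^{\tau-p}\D(u)\int w^\tau dm\right)^{1/2}.
\]
\end{pro}

The second one is its substitute when $\theta=0$.

\begin{pro}\label{pro2}
Let $k=N$, let $R$ and $u$ be as in Theorem \ref{thm2}, and set $L=1+|\ln(\delta/R)|$. Then
\[
\int\frac{w^p}{L^2}\,dm\le C\,\D(u)\qquad\text{and}\qquad\int_{\{t\le L\le t+2\}}w^p\,dm\le Ct\,\D(u)\quad\text{for }t\ge1 .
\]
\end{pro}

\subsection{Two lemmas}
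Define
\[
g=\delta^{1+\theta}\nabla v,\qquad G=|g|^2(|g|+w)^{p-2},
\]
with $G=0$ where $g=0$. Almost everywhere,
\begin{equation}\label{grad}
\delta^{\alpha+N/p}\nabla|u|=g-hw\nabla\delta,\qquad\delta\nabla w=g+\theta w\nabla\delta .
\end{equation}
We have $G\sim|g|^p$ where $|g|\ge w$, and $G\sim|g|^2w^{p-2}$ where $|g|<w$. Therefore
\begin{equation}\label{G}
|g|^p\le C(G+w^p),\qquad|g|w^{p-1}\le C\big(G+G^{1/2}w^{p/2}\big).
\end{equation}
By \eqref{C}, there is a nonnegative Radon measure $\nu$ on $\Omega$ such that
\begin{equation}\label{nu}
\int\delta^{1-k}\nabla\delta\cdot\nabla\varphi\,dx=-\sgn(h)\int\varphi\,d\nu
\end{equation}
for $\varphi\in C_c^\infty(\Omega)$. By mollification, \eqref{nu} holds for all $\varphi\in\Lip(\Omega)$.

The next lemma is the usual ground state substitution; compare \cite{BFT,PTT}.

\begin{lem}\label{lem-gs}
For $u\in\Lip(\Omega)$, we have $\D(u)\sim\int G\,dm+\int v^p\,d\nu$.
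\end{lem}

\begin{proof}
By \eqref{grad}, $\D(u)=\int\big(|g-hw\nabla\delta|^p-|hw|^p\big)dm$. For $p>1$ and $A,B\in\R^N$, Taylor's formula gives (see, e.g., \cite{PTT})
\[
|A+B|^p-|A|^p-p|A|^{p-2}A\cdot B\sim|B|^2(|A|+|B|)^{p-2}.
\]
Take $A=-hw\nabla\delta$ and $B=g$. Since $h\neq0$, the right-hand side is comparable to $G$. By \eqref{nu},
\[
\int p|A|^{p-2}A\cdot B\,dm=-|h|^{p-2}h\int\delta^{1-k}\nabla\delta\cdot\nabla(v^p)\,dx=|h|^{p-1}\int v^p\,d\nu .
\]
The lemma follows.
\end{proof}

\begin{lem}\label{lem-ray}
Let $u\in\Lip(\Omega)$. Let $\psi:\Omega\to[0,1]$ be continuous, locally Lipschitz in $\{w>0\}$, and such that $v^p\psi$ is Lipschitz. Then
\[
\int\psi|g|w^{p-1}dm+\left|\int_{\{w>0\}}w^p\,\delta\nabla\delta\cdot\nabla\psi\,dm\right|\le C\,\D(u)+C\left(\D(u)\int w^p\psi^2dm\right)^{1/2}.
\]
\end{lem}

\begin{proof}
The bound for the first term follows from \eqref{G}, the Cauchy-Schwarz inequality, and Lemma \ref{lem-gs}. Next take $\varphi=v^p\psi$ in \eqref{nu}. Since $\nabla\varphi=0$ a.e. in $\{w=0\}$, we get
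\[
\int_{\{w>0\}}w^p\,\delta\nabla\delta\cdot\nabla\psi\,dm=-p\int\psi w^{p-1}g\cdot\nabla\delta\,dm-\sgn(h)\int v^p\psi\,d\nu .
\]
The first integral on the right has just been estimated. The second lies between $0$ and $C\D(u)$, by Lemma \ref{lem-gs} and $0\le\psi\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{pro1}}
Take $\psi=\min\{w/\Lambda,1\}^{\tau-p}$. The function $t\mapsto t^p\min\{t/\Lambda,1\}^{\tau-p}$ is locally Lipschitz on $[0,\infty)$, so Lemma \ref{lem-ray} applies. We have $\nabla\psi=0$ a.e. in $\{w\ge\Lambda\}$. By \eqref{grad}, a.e. in $\{0<w<\Lambda\}$,
\[
w^p\,\delta\nabla\delta\cdot\nabla\psi=(\tau-p)\,\psi\,\big(\theta w^p+w^{p-1}g\cdot\nabla\delta\big).
\]
Since $\theta(\tau-p)>0$, the two estimates of Lemma \ref{lem-ray} give
\[
\int_{\{w<\Lambda\}}w^p\psi\,dm\le C\,\D(u)+C\left(\D(u)\int w^p\psi^2dm\right)^{1/2}.
\]
Now $w^p\psi=\Lambda^{p-\tau}w^\tau$ in $\{w<\Lambda\}$, and $w^p\psi^2\le\Lambda^{p-\tau}w^\tau$ everywhere. Multiplying by $\Lambda^{\tau-p}$ ends the proof. \qed

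\subsection{Proof of Proposition \ref{pro2}}
By the support assumption, $\delta\nabla\delta\cdot\nabla L$ is a.e. equal to one and the same constant, $1$ or $-1$, on $\supp u$. Let $I=\int w^pL^{-2}dm$, which is finite. Lemma \ref{lem-ray} with $\psi=1/L$ gives $I\le C\D(u)+C(\D(u)I)^{1/2}$. Hence $I\le C\D(u)$.

Next take $\psi=\min\{1,(t+2-L)_+/2\}$. Then $\int w^p\psi^2dm\le(t+2)^2I$, and Lemma \ref{lem-ray} gives
\[
\frac12\int_{\{t\le L\le t+2\}}w^p\,dm\le C\,\D(u)+C(t+2)\big(\D(u)I\big)^{1/2}\le Ct\,\D(u).
\]
This is the second estimate. \qed

\section{The Hardy-Sobolev-Maz'ya inequalities}\label{sect-HSM}

We first prove a local inequality on dyadic cubes. We then sum it and use Section \ref{sect-improve} for the terms of order zero.

\subsection{A local lemma}
Let $\W$ be a Whitney decomposition of $\R^N\setminus K$ \cite[Chapter VI]{Stein}. It consists of closed dyadic cubes with disjoint interiors, whose union is $\R^N\setminus K$, and
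\begin{equation}\label{Whitney}
\diam Q\le\delta\le5\diam Q\quad\text{on }Q,\text{ for all }Q\in\W .
\end{equation}
Thus $m(Q)\sim1$. The cubes need not be contained in $\Omega$.

\begin{lem}\label{lem-local}
Assume \eqref{balance}. For $u\in\Lip(\Omega)$ and $Q\in\W$,
\[
\int_Qw^\tau dm\le C\left(\int_QG\,dm\right)^{\tau/p}+C\left(\int_Qw^p\,dm\right)^{\tau/p}.
\]
\end{lem}

\begin{proof}
By the embedding of $W^{1,p}$ into $L^\tau$ on the unit cube, scaling, and \eqref{Whitney},
\[
\left(\int_Qw^\tau dm\right)^{p/\tau}\le C\int_Q\big(|\delta\nabla w|^p+w^p\big)dm .
\]
By \eqref{grad} and \eqref{G}, $|\delta\nabla w|^p\le C(G+w^p)$.
\end{proof}

As in \cite{MN}, the local estimates are added by means of the inequality
\begin{equation}\label{sum}
\sum_Qa_Q^{\tau/p}\le\Big(\sum_Qa_Q\Big)^{\tau/p}\quad\text{for }a_Q\ge0\text{ and }\tau\ge p .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\leavevmode

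\medskip
\noindent{\bf Step 1: Assertion $i)$.}
By homogeneity, we may assume that $\int w^\tau dm=1$. We must bound $\D(u)$ from below. Let $\Lambda>0$. Split the last integral in Lemma \ref{lem-local} at the level $\Lambda$, and apply H\"older's inequality to the lower part. Since $m(Q)\le C$,
\[
\int_Qw^\tau dm\le C\left(\int_QG\,dm\right)^{\tau/p}+C\left(\int_{Q\cap\{w\ge\Lambda\}}w^p\,dm\right)^{\tau/p}+C\int_{Q\cap\{w<\Lambda\}}w^\tau dm .
\]
We sum over $Q\in\W$, using \eqref{sum}, Lemma \ref{lem-gs}, and $\int_{\{w\ge\Lambda\}}w^p\,dm\le\Lambda^{p-\tau}$. This gives
\[
1\le C\,\D(u)^{\tau/p}+C\Lambda^{(p-\tau)\tau/p}+C\int_{\{w<\Lambda\}}w^\tau dm,
\]
with $C$ independent of $\Lambda$. Fix $\Lambda$, depending only on the parameters, so that the middle term is $1/2$. Proposition \ref{pro1} then yields
\[
1\le C\big(\D(u)^{\tau/p}+\D(u)+\D(u)^{1/2}\big).
\]
Hence $\D(u)\ge1/C$, which proves \eqref{HSM}.

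\medskip
\noindent{\bf Step 2: Assertion $ii)$.}
By $i)$ with $\tau=2p$ and H\"older's inequality, $\int_Qw^p\,dm\le C\D(u)$ for every $Q\in\W$. By \eqref{grad}, \eqref{G}, and Lemma \ref{lem-gs},
\[
\int_Q\big(|\nabla u|^p+\delta^{-p}|u|^p\big)dx\le C\int_Q(G+w^p)\,dm\le C\,\D(u).
\]
For $x\notin K$, the ball $B(x,\delta(x)/2)$ meets at most $C$ cubes of $\W$. Morrey's inequality in this ball gives \eqref{Morrey} for $|x-y|<\delta(x)/2$. It also gives
\begin{equation}\label{point}
|u(x)|^p\le C\delta(x)^{p-N}\D(u),
\end{equation}
which is trivially true on $K$ as well. If $|x-y|\ge\delta(x)/2$, then $\delta(x)$ and $\delta(y)$ are at most $3|x-y|$, and \eqref{Morrey} follows from \eqref{point}. \qed

\subsection{Proof of Theorem \ref{thm2}}
Let $L$ be as in Proposition \ref{pro2}, and set $L_Q=\min_QL\ge1$. By \eqref{Whitney}, $L_Q\le L\le L_Q+2$ on $Q$. Proposition \ref{pro2} therefore gives
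\[
\int_Qw^p\,dm\le CL_Q\,\D(u),\qquad\sum_{Q\in\W}L_Q^{-2}\int_Qw^p\,dm\le C\,\D(u).
\]
Using Lemma \ref{lem-local}, \eqref{sum}, and Lemma \ref{lem-gs}, we obtain
\begin{align*}
\int\frac{w^\tau}{L^{1+\tau/p}}\,dm&\le C\,\D(u)^{\tau/p}+C\sum_{Q\in\W}L_Q^{-1-\tau/p}\left(\int_Qw^p\,dm\right)^{\tau/p}\\
&\le C\,\D(u)^{\tau/p}+C\,\D(u)^{\tau/p-1}\sum_{Q\in\W}L_Q^{-2}\int_Qw^p\,dm\le C\,\D(u)^{\tau/p}.
\end{align*}
This is \eqref{HSMlog}. \qed

\medskip
Flat sets show that the exponents in both theorems are optimal.

\begin{pro}\label{optimal}
Let $1\le k\le N$ be an integer, $K=\{0\}\times\R^{N-k}$, and $\Omega=\R^N\setminus K$.
\begin{itemize}
\item[$i)$] If $k<N$, then \eqref{HSM} fails for $0<\tau\le p$, with $\gamma$ given by the identity in \eqref{balance}.
\item[$ii)$] If $k=N$, then \eqref{HSMlog} fails when the power $1+\tau/p$ is replaced by any $\mu<1+\tau/p$.
\end{itemize}
\end{pro}

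\begin{proof}
Here $\nu=0$. Write $x=(x',x'')\in\R^k\times\R^{N-k}$, so that $\delta=|x'|$. Fix $0\ne\phi\in C_c^\infty(1,2)$. For $T,\rho\ge1$, let $u=\delta^{-h}v$ with
\[
v=\phi\big(T^{-1}\ln(1/\delta)\big)^2\,\phi\big(|x''|/\rho\big)^2,
\]
the last factor being omitted if $k=N$. On $\supp v$ we have $\delta\le e^{-T}$, so $\delta|\nabla v|\le C\sqrt v/T$. It follows that $G\,dm\le CT^{-2}\delta^{-k}dx$ on $\supp v$; for $p<2$ we use $G\le|g|^2w^{p-2}$ here. By Lemma \ref{lem-gs},
\[
\D(u)\le C\rho^{N-k}/T .
\]

Let $k<N$. Since $\int w^p\,dm\sim T\rho^{N-k}$, letting $T\to\infty$ excludes $\tau=p$. For fixed $T$, the integral $\int w^\tau dm$ is a positive multiple of $\rho^{N-k}$, so letting $\rho\to\infty$ excludes $\tau<p$.

Let $k=N$ and $R=1$. Then $\int w^\tau L^{-\mu}dm\sim T^{1-\mu}$. Letting $T\to\infty$ forces $(1-\mu)p/\tau\le-1$.
\end{proof}

\section{The Hardy-Adams inequalities}\label{sect-HA}

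From now on, $K=\R^N\setminus\Omega$, $k=1$, and $p=2$. For $s\ge1$, we write $\D_s$ for the functional $\D$ with $\alpha=1-s$:
\[
\D_s(u)=\int_\Omega\delta^{2-2s}|\nabla u|^2dx-\Big(s-\frac12\Big)^2\int_\Omega\delta^{-2s}u^2dx .
\]
Here $h=\frac12-s<0$, so \eqref{C} is mean convexity, and $w=\delta^{N/2-s}|u|$. We fix $q=2+2/N$. Constants depend only on $N$ and $s$.

\subsection{Two lemmas}

\begin{lem}\label{lem-chain}
Let $s\ge1$. Assume that $s$ is an integer and $\Omega$ is mean convex, or that $s-\frac12$ is an integer and $\Omega$ is convex. For $u\in C_c^\infty(\Omega)$,
\begin{equation}\label{rec}
H_s(u)=\sum_{i=1}^NH_{s-1}(\partial_iu)+c_{s-1}\D_s(u),
\end{equation}
and all terms on the right are nonnegative. Moreover,
\begin{equation}\label{Lq}
\|\delta^{N/2-s}u\|_{L^q(m)}^2\le CH_s(u).
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{rec} follows from Plancherel's theorem and $c_s=(s-\frac12)^2c_{s-1}$. We have $\D_s\ge0$ by Lemma \ref{lem-gs}, and $H_0=0$. By induction, nonnegativity reduces to the known inequality $H_{1/2}\ge0$ on convex sets, whose proof we recall.

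Let $a_N=\Gamma(\frac{N+1}2)\pi^{-(N+1)/2}$. If $\Omega$ is convex and $x\in\Omega$, then $K$ contains a half-space at distance $\delta(x)$ from $x$. Hence, for $f\in C_c^\infty(\Omega)$,
\[
\|(-\Delta)^{1/4}f\|_2^2=\frac{a_N}2\iint\frac{|f(x)-f(y)|^2}{|x-y|^{N+1}}\,dx\,dy\ge\int_\Omega f(x)^2\int_K\frac{a_N\,dy}{|x-y|^{N+1}}\,dx\ge\frac1\pi\int_\Omega\frac{f^2}\delta\,dx .
\]
Since $c_{1/2}=1/\pi$, this is $H_{1/2}(f)\ge0$. Finally, \eqref{Lq} follows from \eqref{rec} and Theorem \ref{thm1} with $\tau=q$.
\end{proof}

The second lemma is a Hilbert space form of the level set argument of Garsia used in \cite{Adams}.

\begin{lem}\label{lem-Hilbert}
Let $u$ be a vector of norm at most $1$ in a real Hilbert space. Let $A>0$, and let $\phi:[0,\infty)\to[0,\infty)$ be measurable. Assume that there are vectors $z_t$, defined whenever $\phi(t)>0$, such that
\[
\phi(t)\le\langle u,z_t\rangle,\qquad\langle z_t,z_{t'}\rangle\le\min\{t,t'\}+A .
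\]
Then $\int_0^\infty e^{\phi(t)^2-t}dt\le16e^A$.
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, $F(t):=t+A-\phi(t)^2\ge0$. Let $\lambda>0$ and let $t<t'$ belong to $\{F\le\lambda\}$. Put $T=t+A$ and $T'=t'+A$, and assume that $T\ge4\lambda$. Then $\phi(t)$ and $\phi(t')$ are positive, and
\[
2\sqrt{1-\lambda/T}\le\frac{\phi(t)}{\sqrt T}+\frac{\phi(t')}{\sqrt{T'}}\le\Big\|\frac{z_t}{\sqrt T}+\frac{z_{t'}}{\sqrt{T'}}\Big\|\le\Big(2+2\sqrt{T/T'}\Big)^{1/2}.
\]
Thus $\sqrt{T/T'}\ge1-2\lambda/T$. Since $(1-x)^{-2}\le1+6x$ on $[0,\frac12]$, we get $T'\le T+12\lambda$. Therefore $|\{F\le\lambda\}|\le4\lambda+12\lambda$, and
\[
\int_0^\infty e^{-F(t)}dt=\int_0^\infty e^{-\lambda}\,|\{F\le\lambda\}|\,d\lambda\le16 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Write $\beta=\beta_N$ and $P=(-\Delta)^{N/2}$. Let $X$ be the space of real functions in $W^{N/2,2}(\R^N)$ with compact support in $\Omega$. By \eqref{Lq} and mollification,
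\begin{equation}\label{LqX}
\|u\|_{L^q(m)}^2\le CH_{N/2}(u)\quad\text{for }u\in X .
\end{equation}
So $H_{N/2}$ defines a scalar product $\langle\cdot,\cdot\rangle$ on $X$. Let $\mathcal H$ be the completion of $X$.

\medskip
\noindent{\bf Step 1: A parametrix.}
The function $\Phi^0(z)=\frac N\beta\ln\frac1{|z|}$ is a fundamental solution of $P$. Fix $\chi\in C_c^\infty(B(0,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Set $\Phi=\chi\Phi^0\ge0$ and $S=P((1-\chi)\Phi^0)$. Then $S$ is smooth and $P\Phi+S$ is the Dirac mass at $0$.

Away from the origin, the kernel of $P$ vanishes if $N$ is even, and is a multiple of $|z|^{-2N}$ if $N$ is odd. Since $S=-P\Phi$ for $|z|\ge1$, we have $|S(z)|\le C(1+|z|)^{-2N}$. For $x\in\Omega$, define
\[
\Phi_x(y)=\Phi\Big(\frac{y-x}{\delta(x)}\Big),\qquad S_x(y)=\frac1{\delta(x)^N}\,S\Big(\frac{y-x}{\delta(x)}\Big),\qquad R_x=\delta^NS_x+c_{N/2}\Phi_x .
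\]
Then $P\Phi_x+S_x$ is the Dirac mass at $x$. On $\supp\Phi_x$ we have $\delta\sim\delta(x)$, so
\begin{equation}\label{tail}
m(\{\Phi_x>\lambda\})\le Ce^{-\beta\lambda}\quad\text{for }\lambda\ge0 .
\end{equation}
Let $q'=q/(q-1)$. Since $\delta(x+\delta(x)z)\le\delta(x)(1+|z|)$,
\[
\int|\delta^NS_x|^{q'}dm\le\int_{\R^N}|S(z)|^{q'}(1+|z|)^{N(q'-1)}dz\le C .
\]
Together with \eqref{tail}, this gives
\begin{equation}\label{norms}
\|\Phi_x\|_{L^q(m)}+\|R_x\|_{L^{q'}(m)}\le C .
\end{equation}

\medskip
\noindent{\bf Step 2: Representation of averages.}
Let $E\Subset\Omega$ be measurable with $0<m(E)\le1$. Denote by $\Phi_E$, $S_E$, $R_E$ the averages of $\Phi_x$, $S_x$, $R_x$ over $x\in E$ with respect to $m$. By Minkowski's inequality, \eqref{norms} also holds for $\Phi_E$ and $R_E$.

The function $\Phi_E$ belongs to $L^2(\R^N)$, has compact support in $\Omega$, and satisfies
\[
P\Phi_E=m(E)^{-1}\delta^{-N}\mathbf 1_E-S_E\in L^2(\R^N).
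\]
Hence $\Phi_E\in X$, and
\[
\fint_Eu\,dm=\langle u,\Phi_E\rangle+\int uR_E\,dm\quad\text{for }u\in X .
\]
By \eqref{LqX} and \eqref{norms}, the last integral equals $\langle u,r_E\rangle$ for some $r_E\in\mathcal H$ with $\|r_E\|\le C$. With $\zeta_E=\Phi_E+r_E$, we thus have
\begin{equation}\label{rep}
\fint_Eu\,dm=\langle u,\zeta_E\rangle\quad\text{for }u\in X .
\end{equation}

Let $E'$ be a second such set, with $m(E')=e^{-t}$. Then
\[
\langle\zeta_E,\zeta_{E'}\rangle=\langle\Phi_E,\zeta_{E'}\rangle+\langle r_E,\Phi_{E'}\rangle+\langle r_E,r_{E'}\rangle=\fint_{E'}\Phi_E\,dm+\int\Phi_{E'}R_E\,dm+\langle r_E,r_{E'}\rangle .
\]
The last two terms are bounded by $C$. By \eqref{tail}, for every $x\in\Omega$,
\[
\fint_{E'}\Phi_x\,dm\le\frac t\beta+e^t\int\Big(\Phi_x-\frac t\beta\Big)_+dm\le\frac t\beta+C .
\]
We average this over $x\in E$ and use the symmetry of the scalar product. For some $A>0$ depending only on $N$, we obtain
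\begin{equation}\label{Gram}
\beta\langle\zeta_E,\zeta_{E'}\rangle\le\min\Big\{\ln\frac1{m(E)},\ \ln\frac1{m(E')}\Big\}+A .
\end{equation}

\medskip
\noindent{\bf Step 3: Conclusion.}
Let $u\in C_c^\infty(\Omega)$ with $H_{N/2}(u)\le1$. Let $u^*$ be the decreasing rearrangement of $u_+$ with respect to $m$, and set $\phi(t)=\sqrt\beta\,u^*(e^{-t})$ for $t\ge0$.

If $\phi(t)>0$, the compact set $\{u\ge u^*(e^{-t})\}$ has $m$-measure at least $e^{-t}$. Choose a subset $E_t$ of it with $m(E_t)=e^{-t}$. By \eqref{rep} and \eqref{Gram}, Lemma \ref{lem-Hilbert} applies with $z_t=\sqrt\beta\,\zeta_{E_t}$. Therefore
\[
\int_0^1e^{\beta u^*(\sigma)^2}d\sigma=\int_0^\infty e^{\phi(t)^2-t}dt\le C .
\]
For $\sigma\ge1$, \eqref{LqX} gives $u^*(\sigma)\le C$. Since $q\le4$,
\[
\int_1^\infty\big(e^{\beta(u^*)^2}-1-\beta(u^*)^2\big)d\sigma\le C\int_0^\infty(u^*)^q\,d\sigma\le C .
\]
The same bounds hold for $-u$. By equimeasurability, the first inequality in \eqref{HA} follows.

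For the second one, note that $e^{\beta u^2}\le C+C(e^{\beta u^2}-1-\beta u^2)$ and that $\delta^N\le C|\Omega|$ in $\Omega$. \qed

\section{Applications to the number of bound states}\label{sect-CLR}

The proof of Theorem \ref{thm1} also works for orthonormal systems, at every order. In this section $\ell\ge1$ is an integer, $N>2\ell$, $\tau=2N/(N-2\ell)$, and $\Omega\subsetneq\R^N$ is mean convex. Constants depend only on $N$ and $\ell$. By Lemma \ref{lem-chain}, $H_\ell$ defines a scalar product on $C_c^\infty(\Omega)$.

We use the following inequality of Rumin \cite{Rumin}; see also \cite{Frank}. If $f_1,\dots,f_M\in W^{\ell,2}(\R^N)$ satisfy $\|\nabla^\ell\sum_ia_if_i\|_2^2\le\sum_ia_i^2$ for all $a\in\R^M$, then
\begin{equation}\label{Rumin}
\int_{\R^N}\Big(\sum_if_i^2\Big)^{\tau/2}dx\le C\sum_i\|\nabla^\ell f_i\|_2^2 .
\end{equation}

\begin{pro}\label{pro-ortho}
If $u_1,\dots,u_M\in C_c^\infty(\Omega)$ are orthonormal for $H_\ell$, then
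\[
\int_\Omega\Big(\sum_{i=1}^Mu_i^2\Big)^{\frac N{N-2\ell}}dx\le CM .
\]
In particular, $\|u\|_{L^\tau(\Omega)}^2\le CH_\ell(u)$ for all $u\in C_c^\infty(\Omega)$.
\end{pro}

\begin{proof}
We claim that for each $u\in C_c^\infty(\Omega)$ there is a function $\eta_u\ge0$ such that
\begin{equation}\label{eta}
\sum_{j=0}^\ell\delta^{2(j-\ell)}|\nabla^ju|^2\le\eta_u+C\delta^{-2\ell}u^2\ \text{ a.e.},\qquad\int_\Omega\eta_u\,dx\le CH_\ell(u).
\end{equation}
This is trivial for $\ell=0$. To pass from $\ell-1$ to $\ell$, apply the claim to each $\partial_iu$. The remaining term satisfies, by \eqref{grad} with $\alpha=1-\ell$,
\[
\delta^{2-2\ell}|\nabla u|^2\le C\delta^{-N}G+C\delta^{-2\ell}u^2 .
\]
Lemma \ref{lem-gs} and \eqref{rec} then give \eqref{eta}.

For $Q\in\W$, let $\|u\|_Q^2$ be the integral over $Q$ of the sum in \eqref{eta}. By \eqref{eta}, \eqref{Lq}, and H\"older's inequality, $\|u\|_Q^2\le CH_\ell(u)$. Hence
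\begin{equation}\label{subortho}
\Big\|\sum_ia_iu_i\Big\|_Q^2\le C\sum_ia_i^2\quad\text{for }a\in\R^M .
\end{equation}
Set $U=(\sum_iu_i^2)^{1/2}\in\Lip(\Omega)$ and $T_Q=\sum_i\|u_i\|_Q^2$. Rescale $Q$ to the unit cube in the way that preserves the $L^\tau$ norm. Then $\|\cdot\|_Q$ becomes equivalent to the $W^{\ell,2}$ norm. By \eqref{subortho}, \eqref{Rumin}, and a linear extension operator, $\int_QU^\tau dx\le CT_Q$. By the inequalities of Minkowski and Sobolev, we also have $\int_QU^\tau dx\le CT_Q^{\tau/2}$.

Let $w=\delta^{N/2-\ell}U$ and $\eta=\sum_i\eta_{u_i}$. Then $w^\tau dm=U^\tau dx$ and $T_Q\le\int_Q\eta\,dx+C\int_Qw^2dm$. If $a,b\ge0$ and $0\le T\le a+b$, then $\min\{T,T^{\tau/2}\}\le C(a+b^{\tau/2})$. Using also H\"older's inequality, we find for every $\Lambda>0$
\[
\int_Qw^\tau dm\le C\int_Q\eta\,dx+C\int_{Q\cap\{w\ge\Lambda\}}w^2dm+C\int_{Q\cap\{w<\Lambda\}}w^\tau dm .
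\]
Summing over $Q$, we see that the finite quantity $I=\int w^\tau dm$ satisfies
\[
I\le CM+C\Lambda^{2-\tau}I+C\int_{\{w<\Lambda\}}w^\tau dm .
\]
Fix $\Lambda$ so that the middle term is $I/2$. Since $|\nabla U|^2\le\sum_i|\nabla u_i|^2$, Lemma \ref{lem-chain} gives $\D_\ell(U)\le\sum_i\D_\ell(u_i)\le CM$. Proposition \ref{pro1}, applied to $U$, now yields $I\le CM+C(MI)^{1/2}$. Hence $I\le CM$.
\end{proof}

This bounds the number of negative eigenvalues of $(-\Delta)^\ell-c_\ell\delta^{-2\ell}-V$ with Dirichlet conditions.

\begin{cor}\label{CLR}
Let $0\le V\in L^{N/(2\ell)}(\Omega)$. Let $Y$ be a subspace of $C_c^\infty(\Omega)$ such that $H_\ell(u)\le\int_\Omega Vu^2dx$ for all $u\in Y$. Then
\[
\dim Y\le C\int_\Omega V^{N/(2\ell)}dx .
\]
\end{cor}

\begin{proof}
Let $u_1,\dots,u_M\in Y$ be orthonormal for $H_\ell$. By H\"older's inequality and Proposition \ref{pro-ortho},
\[
M\le\int_\Omega V\sum_iu_i^2\,dx\le\|V\|_{L^{N/(2\ell)}(\Omega)}(CM)^{1-2\ell/N}.\qedhere
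\]
\end{proof}

\begin{remark}
For $\ell=1$ and convex $\Omega$, Corollary \ref{CLR} is due to Frank and Loss \cite{FL}. Their proof uses the positivity of the heat semigroup, which is not available for $\ell\ge2$. For half-spaces and $\ell\ge2$, the case $M=1$ of Proposition \ref{pro-ortho} is due to Lu and Yang \cite{LY19}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. 128 (1988).

\bibitem{BKS} A. Banerjee, M. Kijaczko, and V. Sahu, \emph{Hardy-Sobolev-Maz'ya inequalities for $1<p<2$}, arXiv:2610.22540.

\bibitem{BFT} G. Barbatis, S. Filippas, and A. Tertikas, \emph{A unified approach to improved $L^p$ Hardy inequalities with best constants}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{FMT0} S. Filippas, V. Maz'ya, and A. Tertikas, \emph{Sharp Hardy-Sobolev inequalities}, C. R. Math. Acad. Sci. Paris 339 (2004).

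\bibitem{FMT} S. Filippas, V. Maz'ya, and A. Tertikas, \emph{Critical Hardy-Sobolev inequalities}, J. Math. Pures Appl. 87 (2007).

\bibitem{FP} S. Filippas and G. Psaradakis, \emph{The Hardy-Morrey \& Hardy-John-Nirenberg inequalities involving distance to the boundary}, J. Differential Equations 261 (2016).

\bibitem{FT} S. Filippas and A. Tertikas, \emph{Optimizing improved Hardy inequalities}, J. Funct. Anal. 192 (2002).

\bibitem{Frank} R. L. Frank, \emph{Cwikel's theorem and the CLR bound}, J. Spectr. Theory 4 (2014).

\bibitem{FL} R. L. Frank and M. Loss, \emph{Hardy-Sobolev-Maz'ya inequalities for arbitrary domains}, J. Math. Pures Appl. 97 (2012).

\bibitem{Gk} K. T. Gkikas, \emph{Hardy-Sobolev inequalities in unbounded domains and heat kernel estimates}, J. Funct. Anal. 264 (2013).

\bibitem{GP} K. T. Gkikas and G. Psaradakis, \emph{Optimal non-homogeneous improvements for the series expansion of Hardy's inequality}, Commun. Contemp. Math. 24 (2022).

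\bibitem{LLL} R. T. Lewis, J. Li, and Y. Y. Li, \emph{A geometric characterization of a sharp Hardy inequality}, J. Funct. Anal. 262 (2012).

\bibitem{LLY18} J. Li, G. Lu, and Q. Yang, \emph{Fourier analysis and optimal Hardy-Adams inequalities on hyperbolic spaces of any even dimension}, Adv. Math. 333 (2018).

\bibitem{LLY20} J. Li, G. Lu, and Q. Yang, \emph{Sharp Adams and Hardy-Adams inequalities of any fractional order on hyperbolic spaces of all dimensions}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{LY16} G. Lu and Q. Yang, \emph{A sharp Trudinger-Moser inequality on any bounded and convex planar domain}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{LY17} G. Lu and Q. Yang, \emph{Sharp Hardy-Adams inequalities for bi-Laplacian on hyperbolic space of dimension four}, Adv. Math. 319 (2017).

\bibitem{LY19} G. Lu and Q. Yang, \emph{Hardy-Sobolev-Maz'ya inequalities for higher order derivatives on half spaces}, arXiv:1703.08171.

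\bibitem{MN} A. Mallick and H.-M. Nguyen, \emph{The Caffarelli-Kohn-Nirenberg inequalities for radial functions}, arXiv preprint (2022).

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev Spaces}, Springer, Berlin, 1985.

\bibitem{NS} H.-M. Nguyen and M. Squassina, \emph{Fractional Caffarelli-Kohn-Nirenberg inequalities}, J. Funct. Anal. 274 (2018).

\bibitem{Owen} M. P. Owen, \emph{The Hardy-Rellich inequality for polyharmonic operators}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999).

\bibitem{PTT} Y. Pinchover, A. Tertikas, and K. Tintarev, \emph{A Liouville-type theorem for the $p$-Laplacian with potential term}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\bibitem{Rumin} M. Rumin, \emph{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. 20 (2010).

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

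\bibitem{WY} G. Wang and D. Ye, \emph{A Hardy-Moser-Trudinger inequality}, Adv. Math. 230 (2012).

\bibitem{Yang} Q. Yang, \emph{Hardy-Sobolev-Maz'ya inequalities for polyharmonic operators}, Ann. Mat. Pura Appl. 200 (2021).

\end{thebibliography}

\end{document}
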